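\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\d{\partial}
\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\sC{\mathscr C}
\def\cD{\mathcal D}
\renewcommand\div{\operatorname{div}}
\newcommand\curl{\operatorname{curl}}

\begin{document}
\title[Striated regularity for the Boussinesq system]{An elementary proof of the persistence of striated regularity for the non-diffusive Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Zhang showed that H\"older regularity along a transported vector field persists for the viscous Boussinesq system with critical velocity, for large data in the plane and for small data in higher dimension. We derive both theorems from one a priori estimate. It holds in every dimension, needs no smallness, and is proved with the product rule and a pointwise commutator bound. The planar growth bound improves from a triple to a double exponential, and a restriction on the Lebesgue exponent disappears in higher dimension.
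\end{abstract}
\maketitle

\section{Introduction}

We consider in $\R^N$, $N\ge2$, the Boussinesq system with viscosity $\nu>0$ and no heat conduction:
\begin{equation}\tag{$B$}\label{B}
\left\{\begin{array}{l}
\d_t\theta+u\cdot\nabla\theta=0,\\
\d_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\theta e_N,\\
\div u=0,\qquad(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{array}\right.
\end{equation}
Here $\theta$ is the temperature, $u$ the velocity, $\Pi$ the pressure and $e_N$ the last basis vector. In the plane, smooth solutions are global \cite{Chae,HL}, and global well-posedness extends to critical Besov data \cite{AH} and to $L^2$ data \cite{DP}. For $N\ge3$, small data are treated in \cite{DP}.

The temperature patch problem asks whether the flow $\psi_t$ of $u$ preserves the $C^{1,\ep}$ regularity of a domain $\cD_0$ when $\theta_0={\bf1}_{\cD_0}$. For a critical velocity, $\psi_t$ is in general no better than $C^1$. As in Chemin's work on vortex patches \cite{Che93}, one therefore differentiates along a single vector field. Write $\d_X=X\cdot\nabla$. The push-forward $X(t)=(\d_{X_0}\psi_t)\circ\psi_t^{-1}$ of a field $X_0$ solves
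\begin{equation}\label{X}
\d_tX+u\cdot\nabla X=\d_Xu,\qquad X|_{t=0}=X_0.
\end{equation}
Our aim is a simple proof of the next theorem, which is due to Danchin and Zhang \cite{DZ}. We set $\sC^s=B^s_{\infty,\infty}$ and write $C_w$ for weak-$*$ continuity. The other notation is recalled in Section~\ref{s2}.

\begin{thm}\label{T2}
Let $N=2$, $0<\ep<1$ and $1<q<\frac2{2-\ep}$. Let $\theta_0\in B^{2/q-1}_{q,1}$, and let $u_0\in L^2$ be divergence free with $\omega_0=\curl u_0\in B^{2/q-2}_{q,1}$. Then \eqref{B} has exactly one global solution with
\begin{equation}\label{class2}
\theta\in C(\R_+;B^{\frac2q-1}_{q,1}),\quad u\in C(\R_+;L^2),\quad
\omega=\curl u\in C(\R_+;B^{\frac2q-2}_{q,1})\cap L^1_{loc}(\R_+;B^{\frac2q}_{q,1}).
\end{equation}
If $X_0\in\sC^\ep$, $\d_{X_0}\theta_0\in\sC^{\ep-2}$ and $\div(X_0\omega_0)\in\sC^{\ep-3}$, then \eqref{X} has exactly one solution $X\in C_w(\R_+;\sC^\ep)$, and
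\[
\d_X\theta\in C_w(\R_+;\sC^{\ep-2}),\qquad
\div(X\omega)\in C_w(\R_+;\sC^{\ep-3})\cap\wt L^1_{loc}(\R_+;\sC^{\ep-1}).
\]
Moreover $\|X(t)\|_{\sC^\ep}\le C_0\exp(\exp(C_0t^4))$, where $C_0$ depends only on $\nu$ and the data.
\end{thm}

In \cite{DZ} the last bound has three exponentials. The consequence for patches is as follows.

\begin{cor}\label{patch}
Let $\cD_0\subset\R^2$ be the interior of a $C^{1,\ep}$ Jordan curve, and let $X_0\in\sC^\ep$ be tangent to this curve and nonzero on it. Let $\theta_0$ be a multiple of ${\bf1}_{\cD_0}$, and let $u_0$ satisfy the hypotheses of Theorem \ref{T2}. Then $\d\psi_t(\cD_0)$ is a $C^{1,\ep}$ Jordan curve for every $t\ge0$.
\end{cor}

The same proof gives the higher-dimensional theorem of \cite{DZ}, without the condition $p<\frac N{1-\ep}$ imposed there. In the statement, $\d_Xg$ means $\div(Xg)-g\div X$.

\begin{thm}\label{TN}
Let $N\ge3$, $0<\ep<1$ and $N<p<\infty$. Let $\theta_0\in B^0_{N,1}\cap L^{N/3}$, and let $u_0\in B^{N/p-1}_{p,1}\cap L^{N,\infty}$ be divergence free. There is $c=c(N)>0$ such that, if $\|u_0\|_{L^{N,\infty}}+\nu^{-1}\|\theta_0\|_{L^{N/3}}\le c\nu$, then \eqref{B} has exactly one global solution with
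\begin{equation}\label{classN}
\theta\in C(\R_+;B^0_{N,1}),\quad u\in C(\R_+;B^{\frac Np-1}_{p,1})\cap L^1_{loc}(\R_+;B^{\frac Np+1}_{p,1}),\quad\nabla\Pi\in L^1_{loc}(\R_+;B^{\frac Np-1}_{p,1}).
\end{equation}
If $X_0,\div X_0\in\sC^\ep$ and $\d_{X_0}\theta_0,\d_{X_0}u_0\in\sC^{\ep-2}$, then \eqref{X} has exactly one solution with $X,\div X\in C_w(\R_+;\sC^\ep)$. It satisfies $\|(X,\div X)(t)\|_{\sC^\ep}\le C_0\exp(\exp(C_0t))$ and
\[
\d_X\theta,\ \d_Xu\in C_w(\R_+;\sC^{\ep-2}),\qquad\d_Xu\in\wt L^1_{loc}(\R_+;\sC^\ep),\qquad\d_X\nabla\Pi\in\wt L^1_{loc}(\R_+;\sC^{\ep-2}).
\]
\end{thm}

Let us compare our proof with earlier work.
\begin{itemize}
\item In \cite{DZ} the two theorems have different proofs. The planar one uses Bony's calculus, transport-diffusion estimates in $\sC^{\ep-3}$, and the vortex patch inequality that recovers $\d_Xu$ from $\div(X\omega)$. The other uses Leibniz formulas for para-vector fields, their commutator with $\d_t+u\cdot\nabla$, and a corrected Stokes system. We need none of these tools.
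\item Gancedo and Garc\'ia-Ju\'arez \cite{GG1,GG2} gave a short proof of the persistence of $C^{1,\ep}$ patches; see also \cite{CMX,MY}. These works take data smooth enough for the whole gradient $\nabla u$ to lie in $L^1_t(\sC^\ep)$. For the data above, this fails already for $e^{t\Delta}u_0$. We know of no proof of Theorems \ref{T2} and \ref{TN} other than that of \cite{DZ}.
\item Our main observation is that $f=\theta e_N-u\cdot\nabla u$ is a \emph{function}, lying in $L^1_t(L^{N,\infty})$. On such functions, $\d_X$ commutes with a multiplier localized at frequency $2^j$, up to an error that is bounded by putting absolute values inside an integral. So $\d_X$ passes through the Leray projector, and the ordinary product rule applies to $u\otimes u$.
\item Several ingredients are borrowed. The commutator bound is a variant of a classical one \cite[Lemma 2.97]{BCD}, and kernel estimates have replaced paradifferential calculus for the Euler equations in \cite{BC,BK}. The functions $z_j$ of Section \ref{s3} are the individual terms of the para-vector field of \cite{Che88,DZ}. The Lipschitz bounds follow \cite{AH,DP}. Their nonhomogeneous form and the regularization of the data follow \cite{DZ}.
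\end{itemize}

Section \ref{s2} contains the linear tools and Section \ref{s3} the main estimate. Theorems \ref{T2} and \ref{TN} are deduced in Sections \ref{s4} and \ref{s5}, and Corollary \ref{patch} in Section \ref{s6}. A short appendix extends the commutator bound to the initial vorticity.

\section{Notation and linear estimates}\label{s2}

Replacing $(\theta,u,\Pi)$ by $(\nu^{-2}\theta,\nu^{-1}u,\nu^{-2}\Pi)(t/\nu,x)$, we take $\nu=1$. The constants in $\lesssim$ and those called $C$ depend only on $N$ and the exponents. The constants $C_N$ depend only on $N$, while $C_0$ may depend on the norms of the data. Repeated indices are summed, and $\div(Xg)=\d_\ell(X^\ell g)$ also for vector-valued $g$. We write $\|\cdot\|_r$ for the $L^r$ norm, and we norm $L^{N,\infty}$ by
\[
\|g\|_*=\sup_{0<|E|<\infty}|E|^{\frac1N-1}\int_E|g|\le\|g\|_N.
\]
The Leray projector $\PP$ is bounded on $L^{N,\infty}$ and on $L^r$, $1<r<\infty$. Averaging over a ball of radius $r$ gives $\|g\|_\infty\lesssim r^{-1}\|g\|_*+r\|\nabla g\|_\infty$, hence
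\begin{equation}\label{GN}
\|g\|_\infty^2\lesssim\|g\|_*\|\nabla g\|_\infty.
\end{equation}

Fix a smooth radial $\chi$, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. Put $S_j=\chi(2^{-j}D)$ for $j\in\mathbb Z$, $\Delta_{-1}=S_0$, and $\Delta_j=S_{j+1}-S_j$ for $j\ge0$. Then
\[
\|g\|_{B^s_{p,r}}=\big\|(2^{js}\|\Delta_jg\|_p)_{j\ge-1}\big\|_{\ell^r},\qquad
\|g\|_{\wt L^1_T(\sC^s)}=\sup_{j\ge-1}2^{js}\int_0^T\|\Delta_jg\|_\infty\,dt.
\]
Bernstein's inequalities and geometric summation give
\begin{gather}
\|g\|_{\sC^s}\approx\sup_{j\ge0}2^{js}\|S_jg\|_\infty\qquad(s<0),\label{neg}\\
\|X-S_jX\|_\infty+2^{-j}\|\nabla S_jX\|_\infty+4^{-j}\|\nabla^2S_jX\|_\infty\lesssim2^{-j\ep}\|X\|_{\sC^\ep}\qquad(j\ge-1).\label{SX}
\end{gather}

We quote two standard facts. First, if $z$ has spectrum in $\{2^j/12\le|\xi|\le2^{j+2}\}$, then $e^{t\Delta}$ damps it at the rate $e^{-c4^jt}$ \cite[Lemma 2.4]{BCD}, so that
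\begin{equation}\label{heat}
\|z(t)\|+4^j\int_0^t\|z\|\le C_N\Big(\|z(0)\|+\int_0^t\|(\d_t-\Delta)z\|\Big).
\end{equation}
This holds in every $L^r$, $1\le r\le\infty$, and by interpolation in $L^{N,\infty}$. Second, let $u\in L^2_T(L^\infty)\cap L^1_T(B^1_{\infty,1})$ be divergence free and let $\theta$ be transported by $u$. Then, for $0\le s<1$ and $1\le r<\infty$,
\begin{equation}\label{transport}
\theta_0\in B^s_{r,1}\ \Longrightarrow\ \theta\in C([0,T];B^s_{r,1}),\qquad
\|\theta(t)\|_{B^0_{r,1}}\lesssim\|\theta_0\|_{B^0_{r,1}}\Big(1+\int_0^t\|\nabla u\|_\infty\Big).
\end{equation}
See \cite[Theorems 3.18 and 3.19]{BCD}; the inequality comes from \cite{Vi,HK}. We use \eqref{transport} only to construct $(\theta,u)$.

For $j\ge-1$, the letter $K_j$ denotes any multiplier $\sigma(2^{-j}D)$, where $\sigma$ is smooth, possibly matrix-valued, supported in $\{|\xi|\le3\}$, and has derivatives bounded independently of $j$. Examples are $S_{j-1}$, $S_j$, $\Delta_j$, $2^{-j}\nabla K_j$ and, if $j\ge0$, $\PP\Delta_j$.

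\begin{lemma}\label{L1}
Let $0<\alpha\le1$ and $|a(x)-a(y)|\le[a]_\alpha|x-y|^\alpha$. Then
\[
\|K_jg\|_\infty\lesssim\min(\|g\|_\infty,2^j\|g\|_*),\qquad
\|[K_j,a]g\|_\infty\lesssim2^{-j\alpha}[a]_\alpha\min(\|g\|_\infty,2^j\|g\|_*).
\]
\end{lemma}
\begin{proof}
The kernel of $K_j$ satisfies $|k_j(y)|\lesssim2^{jN}(1+2^j|y|)^{-N-2}$, and
\[
[K_j,a]g(x)=\int k_j(y)\big(a(x-y)-a(x)\big)g(x-y)\,dy.
\]
It is therefore enough to bound $\int2^{jN}(1+2^j|y|)^{-N-1}|g(x-y)|\,dy$. Sum over dyadic annuli, using that $\int_{B(x,r)}|g|\lesssim\min(r^N\|g\|_\infty,r^{N-1}\|g\|_*)$.
\end{proof}

Applied to $[K_j,X^\ell]\d_\ell g$ and to $[\d_\ell K_j,X^\ell]g$, the lemma gives
\begin{align}
\|\d_XK_jg-K_j\d_Xg\|_\infty&\lesssim2^{-j\ep}\|X\|_{\sC^\ep}\min(\|\nabla g\|_\infty,2^j\|\nabla g\|_*),\label{ca}\\
\|\d_XK_jg-K_j\div(Xg)\|_\infty&\lesssim2^{j(1-\ep)}\|X\|_{\sC^\ep}\min(\|g\|_\infty,2^j\|g\|_*).\label{cb}
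\end{align}
We measure striated regularity by
\[
\|g\|_X:=\|\div(Xg)\|_{\sC^{\ep-2}}+\|X\|_{\sC^\ep}\|g\|_*.
\]
From \eqref{cb}, \eqref{neg} and $K_j=K_jS_{j+2}$ we get
\begin{equation}\label{char}
\|\d_XK_jg\|_\infty\lesssim2^{j(2-\ep)}\|g\|_X,\qquad
\|g\|_X\lesssim\sup_{j\ge0}2^{j(\ep-2)}\|\d_X\Delta_jg\|_\infty+\|X\|_{\sC^\ep}\|g\|_*.
\end{equation}
We shall regularize the data with $J_n=S_n-S_{-n}$, $n\ge1$. For $j\ge0$, the operator $\Delta_jJ_n=\Delta_jS_n$ is of type $K_j$ uniformly in $n$. Hence \eqref{char} yields
\begin{equation}\label{Jn}
\|J_ng\|_X\lesssim\|g\|_X.
\end{equation}

\section{A priori estimates for striated regularity}\label{s3}

Let $N\ge2$, and let $(\theta,u,X)$ solve \eqref{B} and \eqref{X} on $[0,T]$. The velocity equation reads
\[
\d_tu-\Delta u=\PP f,\qquad f=\theta e_N-\div(u\otimes u).
\]
Put $u_j=\Delta_ju$ and
\[
L(t)=1+\|\nabla u(t)\|_\infty,\qquad\Lambda=2+\|\theta_0\|_*+\sup_{[0,T]}\|u\|_*+\int_0^TL.
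\]
We assume $\Lambda<\infty$. As the flow preserves measure, $\|f\|_*\le\Lambda L$. The quantities to be estimated are
\[
R(t)=\sup_{[0,t]}\|\div(X\theta)\|_{\sC^{\ep-2}},\qquad
Z(t)=\|X(t)\|_{\sC^\ep}+\|u(t)\|_{X(t)},\qquad
A(t)=\sup_{k\ge-1}2^{k\ep}\int_0^t\|\d_Xu_k\|_\infty.
\]
Call the solution \emph{regular} if $\theta_0\in L^\infty$, $X_0\in\sC^\ep$ and $u\in L^1_T(\sC^{1+\ep})\cap L^\infty_T(L^r)$ for some $r>\frac N{1-\ep}$. Then the flow is $C^{1,\ep}$, and $R$, $Z$, $A$ are bounded, because $L^r\subset\sC^{\ep-1}$. Regularity is used only qualitatively.

\begin{prop}\label{main}
There is $C=C(N,\ep)$ such that every regular solution satisfies
\[
R(T)+\sup_{[0,T]}Z+A(T)+\|\d_Xu\|_{\wt L^1_T(\sC^\ep)}+\sup_{t\ne t'}\frac{\|X(t)-X(t')\|_\infty}{|t-t'|^{\ep/2}}\le e^{\Lambda^C}\big(R(0)+Z(0)\big).
\]
\end{prop}

The two transport terms are treated in the same way. To estimate frequency $2^j$, we use $L^\infty$ bounds for the frequencies below $2^{j+m}$ and $L^{N,\infty}$ bounds for those above. The second group carries a factor $2^{-m\ep}$, and is absorbed once $m$ is large.

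\subsection{The convection term}

\begin{lemma}\label{L2}
Assume that $u\in L^1_T(B^1_{\infty,1})$; the solution need not be regular. For all integers $j,m\ge0$,
\[
2^{j(\ep-2)}\int_0^t\|\d_XK_j\div(u\otimes u)\|_\infty\lesssim\Lambda\Big(2^{-m\ep}A(t)+4^m\int_0^tLZ\Big).
\]
\end{lemma}
\begin{proof}
Write $K_j\div=2^jK_j'$. By \eqref{ca} and the product rule,
\[
\|\d_XK_j'(u\otimes u)-K_j'(u\otimes\d_Xu+\d_Xu\otimes u)\|_\infty\lesssim2^{j(1-\ep)}\|X\|_{\sC^\ep}\|u\|_*L\le2^{j(1-\ep)}LZ.
\]
Expand $\d_Xu=\sum_k\d_Xu_k$ and put $b_k=2^{k\ep}\|\d_Xu_k\|_\infty$. Lemma \ref{L1} gives
\[
2^{j(\ep-1)}\|K_j'(u\otimes\d_Xu_k+\d_Xu_k\otimes u)\|_\infty\lesssim\min\big(2^{(k-j)(1-\ep)}\,2^{-k}\|u\|_\infty,\ 2^{(j-k)\ep}\Lambda\big)\,b_k.
\]
By the second bound, the terms $k>j+m$ contribute $\lesssim\Lambda2^{-m\ep}A(t)$ after integration in time. For $k\le j+m$ we use the first bound. Since $4^{-k}b_k\lesssim Z$ by \eqref{char}, and $\|u\|_\infty^2\lesssim\Lambda L$ by \eqref{GN},
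\[
2^{-k}\|u\|_\infty b_k\le2^{-m}b_k+2^m\|u\|_\infty^24^{-k}b_k\lesssim2^{-m}b_k+2^m\Lambda LZ.
\]
It remains to integrate and to use $\sum_{k\le j+m}2^{(k-j)(1-\ep)}\lesssim2^{m(1-\ep)}$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

\subsubsection*{First step: the temperature}
The bounded field $Y=\theta X$ satisfies $\d_tY+\d_\ell(u^\ell Y)=\d_Yu$. Taking the divergence, we see that $\rho=\div Y$ solves $\d_t\rho+\div(u\rho)=0$, where $u^\ell\rho=\div(u^\ell Y)-\d_Yu^\ell$. For $j\ge0$, split $u=S_ju+\sum_{k\ge j}u_k$ and apply $S_j$. In view of the Fourier supports,
\begin{equation}\label{rho}
(\d_t+S_ju\cdot\nabla)S_j\rho=[S_ju^\ell,\d_\ell S_j]S_{j+3}\rho-\sum_{k\ge j}S_j\div(u_k\,S_{k+3}\rho).
\end{equation}
By \eqref{neg} and Lemma \ref{L1} with $\alpha=1$, the commutator is $\lesssim2^{j(2-\ep)}LR$ in $L^\infty$. By the same lemma and $\|u_k\|_\infty\lesssim2^{-k}L$, the $k$-th term of the sum is
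\[
\lesssim2^{j(2-\ep)}R\,\min\big(2^{(k-j)(1-\ep)}L,\ 2^{(j-k)\ep}\,4^k\|u_k\|_*\big).
\]
Moreover $4^k\int_0^T\|u_k\|_*\lesssim\|u_0\|_*+\int_0^T\|f\|_*\lesssim\Lambda^2$ by \eqref{heat}. Integrate \eqref{rho} along the flow of $S_ju$, using the first bound for $k\le j+m$ and the second for $k>j+m$. This gives
\[
R(t)\lesssim R(0)+2^m\int_0^tLR+\Lambda^22^{-m\ep}R(t).
\]
The last term is absorbed for some $m$ with $2^m\le\Lambda^C$. By Gronwall's lemma,
\begin{equation}\label{R}
R(T)\le e^{\Lambda^C}R(0).
\end{equation}

\subsubsection*{Second step: the velocity}
For $j\ge0$ let $\bar X_j=S_{j-1}X$ and $z_j=\bar X_j\cdot\nabla u_j$. The spectrum of $z_j$ lies in the annulus required for \eqref{heat}. By Lemma \ref{L1} and \eqref{SX},
\begin{equation}\label{zj}
\|\nabla u_j\|_\infty\lesssim\min(L,4^j\|u\|_*),\qquad
\|z_j-\d_Xu_j\|_\infty\lesssim2^{-j\ep}\|X\|_{\sC^\ep}\min(L,4^j\|u\|_*).
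\end{equation}
Since $\div u=0$, equation \eqref{X} gives $\d_t\bar X_j=S_{j-1}\d_Xu-[\d_\ell S_{j-1},X]u^\ell$. We bound the first term by \eqref{ca} and \eqref{char}, and the second by Lemma \ref{L1}:
\begin{equation}\label{dtX}
\|\d_t\bar X_j\|_\infty\lesssim2^{-j\ep}(4^j+L)Z.
\end{equation}
Now
\[
(\d_t-\Delta)z_j=\d_X\PP\Delta_jf+(\bar X_j-X)\cdot\nabla\PP\Delta_jf+(\d_t\bar X_j-\Delta\bar X_j)\cdot\nabla u_j-2\,\d_\ell\bar X_j\cdot\nabla\d_\ell u_j.
\]
The last three terms are $\lesssim2^{j(2-\ep)}\Lambda LZ$ in $L^\infty$. This follows from \eqref{SX}, \eqref{dtX}, the first bound in \eqref{zj}, and $\|\nabla\PP\Delta_jf\|_\infty\lesssim4^j\Lambda L$. In the first term, the buoyancy contributes $\lesssim2^{j(2-\ep)}(R+\Lambda Z)$ by \eqref{char}, and the convection is covered by Lemma \ref{L2}. Also $\|z_j(0)\|_\infty\lesssim2^{j(2-\ep)}Z(0)$ by \eqref{char} and \eqref{zj}. With
\[
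I(t)=Z(0)+R(T)+\int_0^tLZ,
\]
the heat estimate \eqref{heat} therefore gives, for every $m\ge0$,
\begin{equation}\label{z}
2^{j(\ep-2)}\|z_j(t)\|_\infty+2^{j\ep}\int_0^t\|z_j\|_\infty\lesssim\Lambda\big(2^{-m\ep}A(t)+4^mI(t)\big).
\end{equation}
By \eqref{zj} and $\|\d_Xu_{-1}\|_\infty\lesssim LZ$, the right side of \eqref{z} also bounds $A(t)$. We absorb again, with $2^m\le\Lambda^C$, and obtain
\begin{equation}\label{A}
A(t)+\sup_{j\ge0}2^{j(\ep-2)}\|z_j(t)\|_\infty\le\Lambda^CI(t).
\end{equation}

\subsubsection*{Third step: the vector field}
From \eqref{ca} and \eqref{A} we get $\|\d_Xu\|_{\wt L^1_t(\sC^\ep)}\le\Lambda^CI(t)$. Let $k_j$ be the kernel of $\Delta_j$, $j\ge-1$. Since $\div u=0$,
\[
(\d_t+u\cdot\nabla)\Delta_jX(x)=\Delta_j\d_Xu(x)+\int\nabla k_j(x-y)\cdot\big(u(x)-u(y)\big)\,\big(X(y)-X(x)\big)\,dy.
\]
The integral is $\lesssim2^{-j\ep}LZ$, so integration along the flow gives $\|X(t)\|_{\sC^\ep}\le\Lambda^CI(t)$. Then \eqref{char}, \eqref{zj} and \eqref{A} give the same bound for $\|u(t)\|_{X(t)}$. Thus $Z\le\Lambda^CI$, and Gronwall's lemma and \eqref{R} bound the first four terms in the proposition. Finally, by \eqref{SX} and \eqref{dtX},
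\[
\|X(t)-X(t')\|_\infty\lesssim2^{-j\ep}\big(\Lambda+4^j|t-t'|\big)\sup_{[0,T]}Z.
\]
For $|t-t'|\le1$ take $4^{-j}\approx|t-t'|$. The case $|t-t'|>1$ is trivial. \qed

\section{Striated regularity in the plane}\label{s4}

We now prove Theorem \ref{T2}. Here $N=p=2$, but we keep the letters $N$ and $p$ where the argument will be used again. By Besov embeddings and the Biot--Savart law, $\theta_0,u_0\in B^0_{2,1}$. Data in $H^k(\R^2)$, $k\ge3$, generate a global solution in $C(\R_+;H^k)$ \cite{Chae,HL}. So the data $(J_n\theta_0,J_nu_0,X_0)$ generate a regular solution $(\theta^n,u^n,X^n)$.

\subsection{The Lipschitz norm of the velocity}
We drop the index $n$ and set
\[
U(t)=\|u(t)\|_{B^{N/p-1}_{p,1}}+\int_0^t\|u\|_{B^{N/p+1}_{p,1}}\ \gtrsim\ \int_0^t\|\nabla u\|_\infty.
\]
The energy identity gives $\|u(t)\|_2+\|\nabla u\|_{L^2_t(L^2)}\le C_0(1+t)$, which controls $\|u_{-1}\|_p$. For $j\ge0$ apply \eqref{heat} to $u_j$. Since $\|\theta\|_{B^{N/p-1}_{p,1}}\lesssim\|\theta\|_{B^0_{N,1}}\le C_0(1+U)$ by \eqref{transport}, we find
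\begin{equation}\label{U}
U(t)\le C_0(1+t)^2+C_0\int_0^tU+C_N\int_0^t\sum_{j\ge0}2^{jN/p}\|\Delta_j(u\otimes u)\|_p.
\end{equation}
For $j\ge0$ we have $\Delta_j(S_{j-2}u\otimes S_{j-2}u)=0$, and therefore
\begin{equation}\label{uu}
|\Delta_j(u\otimes u)|\le|k_j|*\big((|u|+|S_{j-2}u|)\,|u-S_{j-2}u|\big).
\end{equation}
Also $\sum_{j\ge0}2^{js}\|u-S_{j-2}u\|_r\le C_N\|u\|_{B^s_{r,1}}$ for $1\le s\le2$. H\"older's inequality then gives the usual estimate
\begin{equation}\label{tame}
\|u\otimes u\|_{B^s_{r,1}}\lesssim\|u\|_{2r}\|u\|_{B^s_{2r,1}}\qquad(1\le s\le2).
\end{equation}
In the plane $B^{3/2}_{2,1}\subset B^1_{4,1}$, so the last integrand in \eqref{U} is at most
\[
C\|u\|_4\|u\|_{B^0_{2,1}}^{1/4}\|u\|_{B^2_{2,1}}^{3/4}\le\eta\|u\|_{B^2_{2,1}}+C_\eta\|u\|_4^4\,U\qquad(\eta>0).
\]
Ladyzhenskaya's inequality gives $\int_0^t\|u\|_4^4\le C_0(1+t)^4$. Taking $\eta$ small and applying Gronwall's lemma, we obtain, uniformly in $n$,
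\begin{equation}\label{Lip}
U(T)+\Lambda\le C_0e^{C_0T^4}.
\end{equation}

\subsection{Striated norms of $\theta$ and $\omega$}
Lemma \ref{LA}, applied to $g=\nabla\theta$ and to $g=\omega$, gives
\begin{align*}
\|\d_XK_j\theta-K_j\d_X\theta\|_\infty&\lesssim2^{j(2-\ep)}M,\\
\|\d_XK_j\omega-K_j\div(X\omega)\|_\infty&\lesssim2^{j(3-\ep)}M,
\end{align*}
where $M=\|X\|_{\sC^\ep}(\|\theta\|_{B^{2/q-1}_{q,1}}+\|\omega\|_{B^{2/q-2}_{q,1}}+\|u\|_2)$. We can write $\Delta_j\omega=2^jK_ju$ and, for $j\ge0$, $\Delta_ju=2^{-j}K_j'\omega$. Hence \eqref{char} and \eqref{neg} imply
\begin{equation}\label{dict}
\|\theta\|_X+M\approx\|\d_X\theta\|_{\sC^{\ep-2}}+M,\qquad
\|u\|_X+M\approx\|\div(X\omega)\|_{\sC^{\ep-3}}+M.
\end{equation}
In particular $\|\theta_0\|_{X_0}+\|u_0\|_{X_0}<\infty$. By \eqref{Jn} and \eqref{Lip}, all the quantities in Proposition \ref{main} are at most $C_0\exp(\exp(C_0T^4))$, uniformly in $n$.

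\subsection{Passing to the limit}\label{limit}
By Ascoli's theorem, a subsequence of $X^n$ converges locally uniformly to a field $X$. We may assume that $\theta^n$ and $u^n$ have weak-$*$ limits $\theta$ and $u$ in $L^\infty_T(L^N)$ and $L^\infty_T(L^{N,\infty})$, for every $T$. For fixed $j$, the equation and \eqref{GN} bound $\d_tS_ju^n$ in $L^2_T(L^\infty)$, so $S_ju^n\to S_ju$ locally uniformly. Since $\|u^n-S_ju^n\|_{L^1_T(L^\infty)}\lesssim2^{-j}\Lambda$, it follows that $u^n\to u$ in $L^1_T(L^\infty_{loc})$.

The products $u^n\theta^n$, $u^n\otimes u^n$, $X^n\theta^n$, $X^n\otimes u^n$ and $X^n\cdot\nabla u^n$ thus converge to the expected limits as distributions. For the last one, use that $\nabla u^n$ is bounded in $L^1_T(L^\infty)$ and that $X$ is continuous. Also $\PP f^n\to\PP f$, because $f^n$ is bounded in $L^1_T(L^{N,\infty})$. So $(\theta,u,X)$ solves \eqref{B} and \eqref{X}, with $\nabla\Pi=(\mathrm{Id}-\PP)f$. By lower semicontinuity, it inherits the bounds on $U$ and $\Lambda$ and those of Proposition \ref{main}.

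The estimates used for \eqref{U} show that $f$, $\nabla\Pi$ and $\d_tu$ lie in $L^1_T(B^{N/p-1}_{p,1})$. Hence $u\in C(\R_+;B^{N/p-1}_{p,1})$, and $\theta\in C(\R_+;B^0_{N,1})$ by \eqref{transport}. As $\nabla u\in L^1_T(C_b)$, the flow is $C^1$. The method of characteristics shows that $X=(\d_{X_0}\psi_t)\circ\psi_t^{-1}$ is the only bounded solution of \eqref{X}.

\subsection{End of the proof of Theorem \ref{T2}}
By \eqref{transport}, $\theta\in C(\R_+;B^{2/q-1}_{q,1})$. By \eqref{tame} with $(s,r)=(2,1)$, we have $u\otimes u\in L^1_T(B^2_{1,1})\subset L^1_T(B^{2/q}_{q,1})$. Thus $(\d_t-\Delta)\omega=\curl f\in L^1_T(B^{2/q-2}_{q,1})$, and \eqref{heat} gives \eqref{class2}. By interpolation, any solution satisfying \eqref{class2} has $\theta\in C(\R_+;L^2)$ and $u\in C(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$. Solutions in that class are unique \cite[Th\'eor\`eme 1.2]{DP}.

By \eqref{dict}, $\d_X\theta$ and $\div(X\omega)$ are bounded in $\sC^{\ep-2}$ and $\sC^{\ep-3}$ on each $[0,T]$. By interpolation, $X\in C(\R_+;\sC^{\ep'})$ for $2-\frac2q<\ep'<\ep$. Lemma \ref{LA} with exponent $\ep'$ then shows that $\d_X\theta$ and $\div(X\omega)$ are continuous in time as distributions. This proves the three weak continuity statements. Finally, \eqref{cb} for $\omega$ and \eqref{ca} for $u$ give
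\[
\|\Delta_j\div(X\omega)-\curl\Delta_j\d_Xu\|_\infty\lesssim2^{j(1-\ep)}\|X\|_{\sC^\ep}L,
\]
so $\div(X\omega)\in\wt L^1_T(\sC^{\ep-1})$. \qed

\section{Striated regularity in dimension $N\ge3$}\label{s5}

\subsection{Global existence}
We use \cite[Th\'eor\`eme 1.4]{DP}, which states the following. Suppose that $\theta_0\in\dot B^0_{N,1}$, that $u_0\in\dot B^{N/p-1}_{p,1}$ is divergence free, and that $\delta=\|u_0\|_*+\|\theta_0\|_{N/3}$ is smaller than a constant depending only on $N$. Then \eqref{B} has a global solution with
\[
\theta\in C(\R_+;\dot B^0_{N,1}),\qquad u\in C(\R_+;\dot B^{N/p-1}_{p,1})\cap L^1_{loc}(\R_+;\dot B^{N/p+1}_{p,1}),\qquad\|u(t)\|_*\le C_N\delta.
\]
For small $c$ this applies to $(J_n\theta_0,J_nu_0)$. We drop the index $n$ again. Since $p>N$, we have $\|u_{-1}\|_p\lesssim\|u\|_*$, so $U$ is finite and satisfies \eqref{U}. Since $N\ge3$, we have $\int_{B(x,r)}|g|^2\le C_Nr^{N-2}\|g\|_*^2$, whence $|k_j|*|g|^2\le C_N4^j\|g\|_*^2$. The Cauchy--Schwarz inequality in \eqref{uu} now gives
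\[
\|\Delta_j(u\otimes u)\|_p\le C_N2^j\|u\|_*\|u-S_{j-2}u\|_p.
\]
The last term in \eqref{U} is thus at most $C_Nc\,U(t)$, and is absorbed for $c=c(N)$. Therefore $U(T)+\Lambda\le C_0e^{C_0T}$, uniformly in $n$.

These solutions are regular. Indeed, fix $r$ with $\frac N{1-\ep}<r<\infty$; the regularized data lie in $L^r\cap L^\infty$. The field $u$ solves the linear equation
\[
v(t)=e^{t\Delta}J_nu_0+\int_0^te^{(t-t')\Delta}\PP(\theta e_N-v\cdot\nabla u)\,dt'.
\]
As $\nabla u\in L^1_T(L^\infty)$, Picard iteration solves this equation uniquely both in $L^\infty_T(L^r)$ and in $L^\infty_T(L^r+L^{N,\infty})$. So $u\in L^\infty_T(L^r)$ and $f\in L^1_T(L^r)$. Then \eqref{heat} gives $\|u_j\|_{L^1_T(L^\infty)}=O(2^{j(N/r-2)})$, hence $u\in L^1_T(\sC^{1+\ep})$.

\subsection{Striated regularity}
By Lemma \ref{L1},
\begin{equation}\label{divX}
\|\d_Xg-\div(Xg)\|_{\sC^{\ep-2}}\lesssim\|g\div X\|_{\sC^{-1}}\lesssim\|\div X\|_\infty\|g\|_*.
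\end{equation}
So $\|\theta_0\|_{X_0}+\|u_0\|_{X_0}<\infty$. Proposition \ref{main}, \eqref{Jn} and Subsection \ref{limit} produce a solution in the class \eqref{classN}, for which the quantities in the proposition are at most $C_0\exp(\exp(C_0T))$. (For existence alone, take $X_0=0$.)

For test functions $\phi$ we have $\int X(t)\cdot\nabla\phi=\int X_0\cdot\nabla(\phi\circ\psi_t)$. Hence $\div X(t)=(\div X_0)\circ\psi_t^{-1}$, and $\|\div X(t)\|_{\sC^\ep}\lesssim e^\Lambda\|\div X_0\|_{\sC^\ep}$. With \eqref{divX}, this gives the bounds on $\d_X\theta$ and $\d_Xu$. Weak continuity follows, because $X$ and $\div X$ are continuous in $(t,x)$ while $\theta$ and $u$ are weak-$*$ continuous in $L^{N,\infty}$.

For the pressure, let $j\ge0$ and $K_j=(\mathrm{Id}-\PP)\Delta_j$. By \eqref{cb},
\[
\|\Delta_j\div(X\nabla\Pi)-\d_XK_jf\|_\infty\lesssim2^{j(2-\ep)}\Lambda LZ.
\]
By \eqref{char} and Lemma \ref{L2} with $m=0$, we have $\int_0^T\|\d_XK_jf\|_\infty=O(2^{j(2-\ep)})$. The block $j=-1$ is $\lesssim\Lambda LZ$ by Lemma \ref{L1}. In view of \eqref{divX}, $\d_X\nabla\Pi\in\wt L^1_T(\sC^{\ep-2})$.

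\subsection{Uniqueness}
Let $(\theta,u)$ and $(\theta',u')$ satisfy \eqref{classN} with the same data. Put $v=u-u'$ and $\kappa=\frac{2p}{p-N}>2$. By interpolation, $u,u'\in L^2_T(L^\infty)\cap L^\kappa_T(L^p)$. We have $(\d_t+u\cdot\nabla)(\theta-\theta')=-\div(\theta'v)$. Test this equation against the function transported by $u$ that equals $\phi$ at time $t$. With $\frac1r=1-\frac1p-\frac1N$, H\"older's and Sobolev's inequalities give
\[
|\langle(\theta-\theta')(t),\phi\rangle|\le C_T\|\nabla\phi\|_r\int_0^t\|v\|_p\le C_T\|\Delta\phi\|_{p/(p-1)}\int_0^t\|v\|_p.
\]
So $\theta-\theta'=\Delta G$ with $\|G(t)\|_p\le C_T\int_0^t\|v\|_p$, and
\[
(\d_t-\Delta)v=\Delta\PP(Ge_N)-\PP\div(u\otimes v+v\otimes u').
\]
For the first term we use maximal regularity: $G\mapsto\int_0^t\Delta e^{(t-t')\Delta}G\,dt'$ is bounded on $L^\kappa(L^p)$ \cite[Theorem 7.3]{LR}. For the second we use $\|\nabla e^{t\Delta}\|_{L^p\to L^p}\lesssim t^{-1/2}$ and the Hardy--Littlewood--Sobolev inequality in time. This yields
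\[
\|v\|_{L^\kappa_t(L^p)}\le C_T\big(t+\|(u,u')\|_{L^2_t(L^\infty)}\big)\|v\|_{L^\kappa_t(L^p)}.
\]
The two solutions therefore agree on a short interval and, by iteration, on $[0,T]$. Theorem \ref{TN} is proved. \qed

\section{Application to temperature patches}\label{s6}

We prove Corollary \ref{patch}. Since $\|{\bf1}_{\cD_0}(\cdot+h)-{\bf1}_{\cD_0}\|_q=O(|h|^{1/q})$, we have $\theta_0\in B^{1/q}_{q,\infty}\subset B^{2/q-1}_{q,1}$. The measure $\nabla\theta_0$ is carried by $\d\cD_0$ and normal to it, so $\d_{X_0}\theta_0=0$ and Theorem \ref{T2} applies.

Let $\gamma_0$ parametrize $\d\cD_0$ by arc length. Then $\gamma_0'=\lambda\,X_0\circ\gamma_0$ for a scalar function $\lambda\in C^{0,\ep}$. As $\psi_t$ is a $C^1$ diffeomorphism, $\gamma_t=\psi_t\circ\gamma_0$ is a regular parametrization of the Jordan curve $\d\psi_t(\cD_0)$. Its derivative $\gamma_t'=\lambda\,X(t)\circ\gamma_t$ belongs to $C^{0,\ep}$. \qed

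\appendix
\section{A commutator estimate with negative regularity}

\begin{lemma}\label{LA}
Let $N=2$ and $0<s=2-\frac2q<\ep<1$. The product $ag=\sum_ka\Delta_kg$ is continuous from $\sC^\ep\times B^{-s}_{q,1}$ to $\sC^{-2}$, and
\[
\|[K_j,a]g\|_\infty\lesssim2^{j(2-\ep)}\|a\|_{\sC^\ep}\|g\|_{B^{-s}_{q,1}}.
\]
\end{lemma}
\begin{proof}
Let $\|a\|_{\sC^\ep}=1$ and $c_k=2^{-ks}\|\Delta_kg\|_q$, so that $\|\Delta_kg\|_\infty\lesssim4^kc_k$. If $k<j+6$, Lemma \ref{L1} gives
\[
\|[K_j,a]\Delta_kg\|_\infty\lesssim2^{-j\ep}4^kc_k\lesssim2^{j(2-\ep)}c_k.
\]
If $k\ge j+6$, then $K_j$ annihilates both $\Delta_kg$ and $S_{k-1}a\,\Delta_kg$. By Bernstein's inequality and \eqref{SX},
\[
\|[K_j,a]\Delta_kg\|_\infty=\|K_j((a-S_{k-1}a)\Delta_kg)\|_\infty\lesssim2^{2j/q}2^{k(s-\ep)}c_k\le2^{j(2-\ep)}c_k.
\]
With $K_j=\Delta_j$, these bounds show that $\|a\Delta_kg\|_{\sC^{-2}}\lesssim c_k$. Both claims follow by summing over $k$.
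\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} H. Abidi and T. Hmidi, \emph{On the global well-posedness for Boussinesq system}, J. Differential Equations 233 (2007), 199--220.
\bibitem{BK} H. Bae and J. P. Kelliher, \emph{Striated regularity for the Euler equations}, arXiv:1508.01915.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BC} A. Bertozzi and P. Constantin, \emph{Global regularity for vortex patches}, Comm. Math. Phys. 152 (1993), 19--28.
\bibitem{Chae} D. Chae, \emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms}, Adv. Math. 203 (2006), 497--513.
\bibitem{CMX} D. Chae, Q. Miao and L. Xue, \emph{Global regularity of non-diffusive temperature fronts for the 2D viscous Boussinesq system}, arXiv:2110.06442.
\bibitem{Che88} J.-Y. Chemin, \emph{Calcul paradiff\'erentiel pr\'ecis\'e et applications \`a des \'equations aux d\'eriv\'ees partielles non semilin\'eaires}, Duke Math. J. 56 (1988), 431--469.
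\bibitem{Che93} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 517--542.
\bibitem{DP} R. Danchin and M. Paicu, \emph{Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de Boussinesq partiellement visqueux}, Bull. Soc. Math. France 136 (2008), 261--309; numbering as in arXiv:0806.4083.
\bibitem{DZ} R. Danchin and X. Zhang, \emph{Global persistence of geometrical structures for the Boussinesq equation with no diffusion}, Comm. Partial Differential Equations 42 (2017), 68--99; arXiv:1603.07479.
\bibitem{GG1} F. Gancedo and E. Garc\'ia-Ju\'arez, \emph{Global regularity for 2D Boussinesq temperature patches with no diffusion}, arXiv:1611.10260.
\bibitem{GG2} F. Gancedo and E. Garc\'ia-Ju\'arez, \emph{Regularity results for viscous 3D Boussinesq temperature fronts}, arXiv:1809.00701.
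\bibitem{HK} T. Hmidi and S. Keraani, \emph{Incompressible viscous flows in borderline Besov spaces}, Arch. Ration. Mech. Anal. 189 (2008), 283--300.
\bibitem{HL} T. Y. Hou and C. Li, \emph{Global well-posedness of the viscous Boussinesq equations}, Discrete Contin. Dyn. Syst. 12 (2005), 1--12.
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{MY} Q. Miao and J. Yang, \emph{Global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number}, arXiv:2607.13803.
\bibitem{Vi} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. 145 (1998), 197--214.
\end{thebibliography}
\end{document}
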